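\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ve}{\overrightarrow{e}}

\title[Digraphs with forbidden tournaments or cycles: short proofs]{Short proofs for the typical structure of oriented graphs and digraphs with forbidden tournaments or cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In answer to two questions of Cherlin, K\"uhn, Osthus, Townsend and Zhao showed that almost all oriented graphs with no transitive tournament of order $k+1$ are $k$-partite, and that almost all oriented graphs with no directed $k$-cycle are close to acyclic without being acyclic. They also obtained versions for digraphs. We give short, self-contained proofs of these theorems. The hypergraph container theorem is replaced by a greedy deletion of sparse pairs of vertex sets, and no removal or regularity lemma is used.
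\end{abstract}

\maketitle

\section{Introduction}

\subsection{$H$-free graphs}

A graph or digraph is \emph{$H$-free} if none of its subgraphs is isomorphic to $H$. The study of typical $H$-free graphs goes back to Erd\H{o}s, Kleitman and Rothschild~\cite{EKR}, who proved that almost all triangle-free graphs are bipartite. Kolaitis, Pr\"omel and Rothschild~\cite{KPR} extended this by showing that almost all $K_{k+1}$-free graphs are $k$-partite. Later results of this kind (see e.g.~\cite{BBCLMS,BBS,BMSW}) are usually proved in two stages. One first finds the rough structure, using the regularity lemma or the hypergraph container theorem~\cite{BMS,ST}, and then counts the graphs which nearly have the desired structure. The purpose of this paper is to show that, for forbidden transitive tournaments and directed cycles, both stages can be carried out briefly and from first principles.

\subsection{Oriented graphs and digraphs with forbidden tournaments or cycles}

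Our digraphs have no loops, and have at most one edge in each direction between any two vertices. An \emph{oriented graph} is a digraph with no two opposite edges. We write $T_k$ for the transitive tournament and $C_k$ for the directed cycle of order $k$. \emph{Almost all} members of a class have a property if the proportion of its members on the vertex set $[n]$ which have the property tends to $1$ as $n\to\infty$.

Cherlin~\cite{Cher} conjectured that almost all $T_3$-free oriented graphs are tripartite, and that almost all $C_3$-free oriented graphs are acyclic. K\"uhn, Osthus, Townsend and Zhao~\cite{KOTZ} proved the first conjecture in the following stronger form.

\begin{theorem}[\cite{KOTZ}]\label{thm:T}
For every $k\ge2$, almost all $T_{k+1}$-free oriented graphs are $k$-partite, and so are almost all $T_{k+1}$-free digraphs.
\end{theorem}

They also showed that the second conjecture is false but approximately true. Let $b(G)$ be the minimum, over all orderings of $V(G)$, of the number of edges of $G$ directed backwards. A \emph{transitive-bipartite blow up} is a digraph whose vertices are split into an ordered sequence of blocks with the following properties. The edges between blocks are exactly those from earlier to later blocks, and each block is a single vertex or a complete bipartite digraph with equal sides and edges in both directions.

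\begin{theorem}[\cite{KOTZ}]\label{thm:C}
For every $k\ge3$ there is $c>0$ such that the following hold for all $\alpha>0$.
\begin{enumerate}[{\rm (i)}]
\item Almost all $C_k$-free oriented graphs $G$ on $[n]$ satisfy $cn/\log n\le b(G)\le\alpha n^2$.
\item Almost all $C_k$-free digraphs $G$ on $[n]$ satisfy $b(G)\ge cn/\log n$. If $k$ is even, almost all of them satisfy $b(G)\le\alpha n^2$. If $k$ is odd, almost all of them become a subgraph of a transitive-bipartite blow up once at most $\alpha n^2$ edges are deleted.
\end{enumerate}
\end{theorem}

We give new proofs of both theorems. As in~\cite{KOTZ}, the proportion of exceptions is exponentially small in $n$. For related approximate results, see Liu~\cite{Liu} and Terry~\cite{Terry}.

\subsection{Sketch of proofs}

In~\cite{KOTZ}, the rough structure is derived from the container theorem, supersaturation, the digraph removal lemma~\cite{AS} and several stability results. Theorem~\ref{thm:T} then follows by an induction on $n$, which requires control over the optimal partitions of a digraph and of its subgraphs. Our proof of Theorem~\ref{thm:T} has three steps.
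\begin{enumerate}[{\rm (i)}]
\item To find a container for $G$, we start from the complete digraph and repeatedly delete a set $X\times Y$ of edges on which $G$ is sparse (Section~\ref{sec:cont}). This is a one-sided variant of the weak regularity argument of Frieze and Kannan~\cite{FK}, and we combine it with the usual edge-by-edge proof of the counting lemma (see~\cite{LS}). It gives far more containers than~\cite{BMS,ST}, but few enough for our purposes.
\item We apply a stability inequality directly to the container, so no removal lemma is needed (Section~\ref{sec:rough}). The inequality is a directed form of F\"uredi's~\cite{Fur} analysis of the degree majorisation argument of Erd\H{o}s~\cite{Erd}. A supersaturated version for graphs appears in~\cite{BBCLMS}, and the idea of using a largest in- or out-neighbourhood is from~\cite{KOTZ}. Our containers also control copies of $T_k$ between arbitrary vertex sets. This gives a partition in which \emph{every} vertex has few neighbours in its own class, without any further counting.
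\item We fix the edges inside the classes and choose the others at random, as is done for graphs in~\cite{BMSW,OPT}. An explicit family of independent events gives a single estimate, which both bounds the number of exceptions and counts the $k$-partite digraphs (Section~\ref{sec:exact}). There is no induction on $n$.
\end{enumerate}

For Theorem~\ref{thm:C} we use the same containers. One argument in Section~\ref{sec:cycles} replaces the three stability proofs for cycles in~\cite{KOTZ}, and avoids their use of a theorem of Chudnovsky, Seymour and Sullivan~\cite{CSS}. We determine which small digraphs have positive density in a container, in the spirit of~\cite{LS,Raz}, and then recover the container from a bounded sample of vertices, as in property testing~\cite{GGR}. The lower bound on $b(G)$ in Section~\ref{sec:lower} is a condensed form of the argument in~\cite{KOTZ}. None of the results cited above is used in our proofs.

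\section{Notation and tools}\label{sec:not}

We identify a digraph on $[n]$ with its edge set, and write $uv$ for the edge from $u$ to $v$. If both $uv$ and $vu$ are present, they form a \emph{double edge}. The \emph{degree} of a vertex is the number of edges incident with it. For vertex sets $X,Y$, which may overlap, let $\ve_G(X,Y):=|G\cap(X\times Y)|$. A \emph{copy} in $G$ of a digraph $H$ on $[h]$ is a tuple $(x_1,\dots,x_h)$ of distinct vertices such that $x_ix_j\in G$ whenever $ij\in H$. We take $T_k$ to have the edges $ij$ with $1\le i<j\le k$.

Logarithms are to base $2$, and $n$ is assumed to be large. All $o(\cdot)$ terms are uniform over the digraphs, vertices and partitions under consideration. We use the standard fact that an $N$-element set has $2^{o(N)}$ subsets of size at most $s$ if $s=o(N)$.

To treat oriented graphs and digraphs together, fix $q\in\{3,4\}$. If $q=3$, an \emph{admissible} digraph is an oriented graph. If $q=4$, all digraphs are admissible. So each pair of vertices has $q$ admissible states. Following~\cite{KOTZ}, we measure a digraph $D$ by the number $w(D)$ of its admissible spanning subgraphs. If $D$ has $e(D)$ edges and $f_2(D)$ double edges, then
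\begin{equation}\label{eq:w}
w(D)=2^{e(D)}(q/4)^{f_2(D)}.
\end{equation}

A \emph{$k$-partition} $Q$ is an unordered partition of the vertex set into $k$ possibly empty classes. A pair or edge is \emph{interior} if it lies within a class, and \emph{crossing} otherwise. Let $t(Q)$ be the number of unordered crossing pairs, and let $t_k(n)$ be the maximum of $t(Q)$ over all $k$-partitions of $[n]$. Call $Q$ \emph{wide} if each class has at least $n/(2k)$ vertices. Let $i(D,Q)$ be the number of interior edges of $D$, and let $m(D,Q)$ be the number of ordered crossing pairs which are not edges of $D$. By~\eqref{eq:w}, adding an edge multiplies $w$ by a factor between $3/2$ and $2$. Comparing $D$ with the digraph consisting of all crossing edges, we obtain
\begin{equation}\label{eq:wQ}
w(D)\le q^{t(Q)}\,(2/3)^{m(D,Q)}\,2^{i(D,Q)}.
\end{equation}

\section{Digraph containers}\label{sec:cont}

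\begin{lemma}\label{lem:cont}
There is a family $\cC$ of $2^{o(n^2)}$ digraphs on $[n]$ such that every digraph $G$ on $[n]$ is contained in some $D\in\cC$ with the following property. Let $H$ be a fixed oriented graph on $[h]$ and let $X_1,\dots,X_h\subseteq[n]$. If $G$ has no copy of $H$ in $X_1\times\dots\times X_h$, then $D$ has only $o(n^h)$ such copies.
\end{lemma}

We call $D$ the \emph{container} of $G$.

\begin{proof}
Let $\delta:=1/\log n$, and let $D_0$ initially be the complete digraph. As long as there are sets $X,Y\subseteq[n]$ which violate
\begin{equation}\label{eq:dense}
\ve_G(X,Y)\ge\delta\,\ve_{D_0}(X,Y)-n^{3/2},
\end{equation}
delete all edges in $X\times Y$ from $D_0$. Each step deletes more than $n^{3/2}$ edges, so there are at most $\sqrt n$ steps. Hence there are at most $(4^n)^{\sqrt n}$ possibilities for the final digraph $D_0$. At most a $\delta$-proportion of the edges deleted in each step belong to $G$, so $|G\setminus D_0|\le\delta n^2$. Thus $D:=D_0\cup G$ takes only $2^{o(n^2)}$ values as $G$ varies. Let $\cC$ be the set of these values.

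Let $e_1,\dots,e_r$ be the edges of $H$. Let $N_j$ count the tuples of distinct vertices in $X_1\times\dots\times X_h$ which send $e_1,\dots,e_j$ to edges of $G$ and $e_{j+1},\dots,e_r$ to edges of $D_0$. Write $e_j=uv$, and fix all coordinates other than $x_u$ and $x_v$. Since $H$ has no other edge between $u$ and $v$, the conditions not involving $e_j$ say that $x_u\ne x_v$ and that $x_u\in X$, $x_v\in Y$ for certain sets $X,Y$. So this choice of coordinates contributes $\ve_{D_0}(X,Y)$ to $N_{j-1}$ and $\ve_G(X,Y)$ to $N_j$. Summing~\eqref{eq:dense} over all choices gives
\[
N_j\ge\delta N_{j-1}-n^{h-1/2}.
\]
By assumption $N_r=0$, so $N_0\le r\delta^{-r}n^{h-1/2}=o(n^h)$. Finally, at most $r\delta n^h=o(n^h)$ copies of $H$ in $D$ use an edge outside $D_0$.
\end{proof}

\section{Rough structure of typical $T_{k+1}$-free oriented graphs and digraphs}\label{sec:rough}

We first show that a digraph with few copies of $T_{k+1}$ has a partition with roughly two missing crossing edges, or more, for each interior edge.

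\begin{lemma}[Stability]\label{lem:stab}
Let $k\ge1$ and $\gamma>0$. If a digraph $D$ has at most $n$ vertices and at most $\gamma^kn^{k+1}$ copies of $T_{k+1}$, then $V(D)$ has a $k$-partition $Q$ with
\[
2i(D,Q)\le m(D,Q)+2k^2\gamma n^2.
\]
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=1$ the hypothesis says that $e(D)\le\gamma n^2$, so let $k\ge2$. Call a vertex \emph{good} if it lies in at most $\gamma^{k-1}n^k$ copies of $T_{k+1}$. All but at most $(k+1)\gamma n$ vertices are good. Let $S$ be a largest set among the in- and out-neighbourhoods of good vertices (or $S:=\emptyset$ if no vertex is good), and let $W:=V(D)\setminus S$.

Every good vertex has degree at most $2|S|$. Summing the degrees of the vertices in $W$, we get
\[
2e(D[W])+\ve_D(S,W)+\ve_D(W,S)\le2|S||W|+2(k+1)\gamma n^2.
\]
So $2e(D[W])$ exceeds the number of missing edges between $S$ and $W$ by at most $2(k+1)\gamma n^2$. Each copy of $T_k$ in $D[S]$ forms a copy of $T_{k+1}$ with the good vertex defining $S$, so there are at most $\gamma^{k-1}n^k$ of them. Apply the induction hypothesis to $D[S]$ and add $W$ as the $k$th class. This suffices, as $2(k-1)^2+2(k+1)\le2k^2$.
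\end{proof}

\begin{lemma}\label{lem:rough}
Let $k\ge2$. All but at most $2^{-n}q^{t_k(n)}$ admissible $T_{k+1}$-free digraphs on $[n]$ have a wide $k$-partition in which every vertex is incident with $o(n)$ interior edges.
\end{lemma}

\begin{proof}
The containers $D$ with $w(D)\le2^{-n}q^{t_k(n)}/|\cC|$ have at most $2^{-n}q^{t_k(n)}$ admissible subgraphs in total. So it suffices to consider a $T_{k+1}$-free digraph $G$ whose container $D$ satisfies $w(D)\ge q^{t_k(n)}2^{-o(n^2)}$.

Since $D$ has $o(n^{k+1})$ copies of $T_{k+1}$, Lemma~\ref{lem:stab} gives a partition $Q=\{V_1,\dots,V_k\}$ with $i(D,Q)\le m(D,Q)/2+o(n^2)$. By~\eqref{eq:wQ},
\[
q^{t_k(n)}\le q^{t(Q)}\,(8/9)^{m(D,Q)/2}\,2^{o(n^2)}.
\]
Hence $m(D,Q)$, $i(D,Q)$ and $t_k(n)-t(Q)$ are all $o(n^2)$. As $2t(Q)=(1-1/k)n^2-\sum_j(|V_j|-n/k)^2$, each class has size $n/k+o(n)$.

Consider any vertex $v$. Let $X_j$ be the larger of its in- and out-neighbourhoods in $V_j$, taken in $G$, and renumber the classes so that the in-neighbourhoods come first. A copy of $T_k$ of $G$ in $X_1\times\dots\times X_k$ would form a $T_{k+1}$ with $v$. So $G$ has no such copy, and by Lemma~\ref{lem:cont}, $D$ has $o(n^k)$ of them. But all except at most $m(D,Q)n^{k-2}=o(n^k)$ tuples in this product are copies of $T_k$ in $D$. Thus $|X_1|\cdots|X_k|=o(n^k)$, and so $\min_j|X_j|=o(n)$.

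We can therefore choose $\eta=o(1)$ such that $i(G,Q)\le\eta^2n^2$ and every vertex is joined to some class by at most $\eta n$ edges of $G$. At most $2\eta n$ vertices are incident with more than $\eta n$ interior edges. Move each of them to a class to which it is joined by at most $\eta n$ edges. The new partition is wide, and every vertex is now incident with at most $5\eta n$ interior edges.
\end{proof}

\section{Exact structure of typical $T_{k+1}$-free oriented graphs and digraphs}\label{sec:exact}

\begin{lemma}\label{lem:exact}
For every $k\ge2$ there is $0<c<1$ with the following property. Let $\Delta=o(n)$ and let $Q$ be a wide $k$-partition of $[n]$. Then at most $2^{-cn}q^{t(Q)}$ admissible $T_{k+1}$-free digraphs on $[n]$ have at least one interior edge, but at most $\Delta$ interior edges at each vertex.
\end{lemma}

\begin{proof}
We first choose the digraph $I$ of interior edges. Suppose that a largest matching in $I$ has $\nu$ edges, so $1\le\nu\le n/2$. Its $2\nu$ vertices meet every edge of $I$, and each of them is incident with at most $\Delta$ of $2n$ possible edges. So for given $\nu$ there are at most $(n2^{o(n)})^{2\nu}=2^{o(\nu n)}$ choices for $I$.

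Now fix $I$, and give each crossing pair one of its $q$ admissible states, uniformly and independently. Let $\ell:=\lfloor n/(2k^2)\rfloor$ and $s:=\lceil\nu/(2k^2)\rceil\le\ell$. Some class, say $V_k$, contains $s$ disjoint edges $x_1y_1,\dots,x_sy_s$ of $I$. In each other class $V_j$ choose distinct vertices $v_{j,1},\dots,v_{j,k\ell}$. For $a\in[s]$ and $b\in[\ell]$, consider the tuple
\[
(x_a,\ y_a,\ v_{1,b+a},\ v_{2,b+2a},\ \dots,\ v_{k-1,b+(k-1)a}).
\]
It is a copy of $T_{k+1}$ with probability at least $3^{-k^2}$. Any two of its vertices from different classes determine $(a,b)$, so no crossing pair lies in two of the tuples. The $s\ell$ events are therefore independent, and the random digraph is $T_{k+1}$-free with probability at most
\[
\big(1-3^{-k^2}\big)^{s\ell}\le2^{-2c\nu n}
\]
for a suitable $c=c(k)\in(0,1)$. So the number of digraphs in question is at most
\[
q^{t(Q)}\sum_{\nu\ge1}2^{-2c\nu n+o(\nu n)}\le2^{-cn}q^{t(Q)}.\qedhere
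\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:T}]
Let $\Sigma$ be the sum of $q^{t(Q)}$ over all wide $k$-partitions $Q$ of $[n]$, so $\Sigma\ge q^{t_k(n)}$. By Lemmas~\ref{lem:rough} and~\ref{lem:exact}, the number of admissible $T_{k+1}$-free digraphs which are not $k$-partite is at most
\[
2^{-n}q^{t_k(n)}+2^{-cn}\Sigma\le2^{1-cn}\Sigma.
\]

Each wide $Q$ has $q^{t(Q)}$ admissible digraphs with no interior edge. Suppose that such a digraph $G$ also has no interior edge with respect to another wide $k$-partition $Q'$. Both partitions have $k$ nonempty classes, so some pair $x,y$ is interior in $Q$ and crossing in $Q'$. Then $G+xy$ is admissible and $k$-partite, hence $T_{k+1}$-free, and $xy$ is its only interior edge with respect to $Q$. Since $G+xy$ and $Q$ determine $G$, Lemma~\ref{lem:exact} with $\Delta=1$ shows that there are at most $2^{-cn}q^{t(Q)}$ such $G$.

Summing over $Q$, we find at least $(1-2^{-cn})\Sigma$ distinct admissible $k$-partite digraphs, all of which are $T_{k+1}$-free. So the proportion of exceptions in the theorem is $O(2^{-cn})$.
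\end{proof}

\section{Rough structure of typical $C_k$-free oriented graphs and digraphs}\label{sec:cycles}

From now on $k\ge3$. We begin with an approximate form of the extremal result of H\"aggkvist and Thomassen~\cite{HT}. The first part of its proof follows~\cite{KOTZ}.

\begin{lemma}\label{lem:ex}
If a digraph $D$ on $[n]$ has $o(n^k)$ copies of $C_k$, then $e(D[U])\le|U|^2/2+o(n^2)$ for all $U\subseteq[n]$.
\end{lemma}

\begin{proof}
We show by induction on $r$ that a $C_k$-free digraph $F$ on $r$ vertices has at most $\binom r2+kr$ edges. This is clear if $F$ has no double edge. Otherwise let $Z$ be a longest cycle among those of length less than $k$, and let $\ell\ge2$ be its length. As $F$ has no $C_{\ell+1}$, for each edge $uv$ of $Z$ and each $x\notin V(Z)$ at most one of $ux,xv$ is present. So $x$ is joined to $Z$ by at most $\ell$ edges, and
\[
e(F)\le\binom{r-\ell}2+k(r-\ell)+\ell(r-\ell)+\ell(\ell-1)\le\binom r2+kr.
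\]
Now fix $r$. If $|U|\ge n/r$, then a random $r$-subset of $U$ spans no $C_k$ with probability $1-o(1)$. Taking the expectation of its number of edges gives $e(D[U])\le\big(\frac12+\frac k{r-1}+o(1)\big)|U|^2$. If $|U|<n/r$, then $e(D[U])\le n^2/r^2$. Since $r$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}[Stability]\label{lem:cstab}
Let $D=D_n$ be a sequence of digraphs on $[n]$ with $o(n^k)$ copies of $C_k$ and at least $n^2/2-o(n^2)$ edges. Then $D$ differs in $o(n^2)$ edges from a transitive-bipartite blow up. If $k$ is even or $f_2(D)=o(n^2)$, then $D$ differs in $o(n^2)$ edges from a transitive tournament.
\end{lemma}

\begin{proof}
All but $o(n)$ vertices of $D$ have degree at least $n-o(n)$. Indeed, suppose that $\eps n$ vertices have degree at most $(1-\eps)n$, where $\eps>0$ is fixed. Applying Lemma~\ref{lem:ex} to the other vertices gives the contradiction
\[
e(D)\le(1-\eps)^2n^2/2+\eps(1-\eps)n^2+o(n^2)=(1-\eps^2)n^2/2+o(n^2).
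\]

It suffices to show that every subsequence has a further subsequence along which the conclusion holds. So we may assume that, for every $r$ and every digraph $F$ on $[r]$, the probability that a random $r$-tuple of distinct vertices of $D$ induces $F$ tends to a limit. Call $F$ \emph{frequent} if this limit is positive. Frequent digraphs are $C_k$-free, and their induced subgraphs are frequent. For fixed $r$, a random $r$-set induces a frequent digraph with probability $1-o(1)$. An \emph{extension} of $F$ is a frequent digraph $F+x$ obtained by adding one vertex $x$ and some edges at $x$.

\medskip
\noindent\textbf{Claim 1:} \emph{Let $F$ be frequent.
\begin{enumerate}[{\rm (a)}]
\item For each $u\in V(F)$ there is an extension $F+u'$ in which $u'$ has the same in- and out-neighbours in $F-u$ as $u$. We call $u'$ a clone of $u$.
\item Let $S\subseteq V(F)$. If every extension $F+x$ has at most $|S|$ edges between $x$ and $S$, then every extension has exactly $|S|$ such edges.
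\end{enumerate}}

\smallskip
Let $F$ have $r$ vertices. For each $(r-1)$-tuple $\tau$, let $a_\tau$ count the vertices which, in the role of $u$, complete $\tau$ to an induced copy of $F$. Then $\sum a_\tau=\Omega(n^r)$, so $\sum a_\tau(a_\tau-1)=\Omega(n^{r+1})$ by convexity. Hence one of the four ways of joining $u$ to $u'$ gives a frequent digraph, which proves~(a).

For (b), choose a random induced copy of $F$ in $D$ and a random further vertex $x$. There are $\Omega(n^r)$ such copies, so with probability $1-o(1)$ all vertices of the copy have degree at least $n-o(n)$. The expected number of edges between $x$ and $S$ is thus at least $|S|-o(1)$. We obtain an extension of $F$ with probability $1-o(1)$, and each extension occurs with probability bounded away from $0$. This implies (b).

\medskip
\noindent\textbf{Claim 2:} \emph{Let $F$ be frequent.
\begin{enumerate}[{\rm (a)}]
\item No vertex of $F$ lies both in a double edge and in a $C_3$. If $k$ is even, $F$ has no double edge.
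\item If $u,v$ form a double edge and $x$ is a third vertex, then $F$ contains exactly one of $ux,xv$ and exactly one of $vx,xu$.
\item If $u,u^*$ are distinct and non-adjacent, then $u$ lies in a double edge in some extension of $F$. Moreover, $u$ and $u^*$ have the same in- and out-neighbours in $F$.
\item $F$ is $C_3$-free.
\end{enumerate}}

\smallskip
If (a) fails, then $F$ has a closed walk of length $k$. Whenever this walk repeats a vertex, we can replace one of the visits by a visit to a clone. Iterating gives a frequent digraph containing $C_k$, which is impossible.

By (a), an extension of the double edge on $\{u,v\}$ by a vertex $x$ contains at most one of $ux,xv$ and at most one of $vx,xu$. So (b) follows from Claim~1(b), applied to $F[\{u,v\}]$ with $S=\{u,v\}$.

For (c), cloning $u^*$ gives an extension whose new vertex is not adjacent to $u$. By Claim~1(b) with $S=\{u\}$, there is an extension $F+v$ in which $u,v$ form a double edge. By (b), so do $u^*,v$. For any $x\in V(F)\setminus\{u,u^*\}$, (b) now shows that $ux$ and $u^*x$ are each present exactly when $xv$ is absent. Similarly, $xu$ and $xu^*$ are each present exactly when $vx$ is absent.

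For (d), suppose that a vertex $u$ of a frequent digraph lies in a $C_3$ and in a $C_\ell$, where $\ell\ge3$. Add a clone $u'$ of $u$. By (a) and (c), $u'$ is adjacent to $u$, so $u$ now lies in a $C_{\ell+1}$. Starting from $\ell=3$ we reach a frequent digraph containing $C_k$, a contradiction. This proves Claim~2.

\medskip
Define a \emph{chain} in the same way as a transitive-bipartite blow up, except that each block may be any complete bipartite digraph, possibly with unequal sides or with one side empty. Induced subgraphs of chains are chains. In a chain, write $x\preceq y$ if the block of $x$ is not later than that of $y$.

\medskip
\noindent\textbf{Claim 3:} \emph{Every frequent digraph $F$ is a chain. If $k$ is even or $f_2(D)=o(n^2)$, then all its blocks are single vertices.}

\smallskip
Write $u\prec v$ if $uv\in F$ and $vu\notin F$, and write $u\sim v$ if neither $u\prec v$ nor $v\prec u$. By Claim~2(b),(c), if $u\sim v$ then every third vertex $x$ satisfies $x\prec u\Leftrightarrow x\prec v$ and $u\prec x\Leftrightarrow v\prec x$. So $\sim$ is an equivalence relation, and $\prec$ defines a tournament on its classes. This tournament is transitive by Claim~2(d). Within a class, non-adjacency is an equivalence relation by Claim~2(c), and it has at most two classes by Claim~2(d). Hence $F$ is a chain. Under either additional hypothesis no frequent digraph has a double edge, so $F$ is a tournament by Claim~2(c). This proves Claim~3.

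\medskip
It remains to pass from frequent digraphs to $D$. Fix a large integer $r$. Say that an $r$-set $R$ \emph{controls} a pair $\{x,y\}$ disjoint from it if $D[R\cup\{x,y\}]$ is frequent and some $z\in R$ satisfies $x\preceq z\preceq y$ or $y\preceq z\preceq x$. If an $(r+2)$-set induces a frequent digraph and we list its vertices block by block, then each non-consecutive pair is controlled by the other $r$ vertices. So a random $R$ fails to control a random pair with probability at most $2/(r+2)+o(1)$. Fix an $R$ which controls all but at most $n^2/r$ pairs in $[n]$. In particular, $D[R]$ is a chain.

We extend $D[R]$ to a chain $B$ on $[n]$. Consider $x\notin R$ such that $D[R\cup\{x\}]$ is frequent. In this chain, $x$ either joins one side of a block of $D[R]$, or forms a new block before, between or after the blocks of $D[R]$. Place $x$ in the same way in $B$, ordering new one-vertex blocks in the same position arbitrarily. Put all remaining vertices at the end, as one-vertex blocks.

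Suppose that $R$ controls $\{x,y\}$, with $x\preceq z\preceq y$ say. Then $B$ and $D$ agree on $\{x,z\}$ and on $\{z,y\}$, and both induce chains on $\{x,y,z\}$. So they also agree on $\{x,y\}$: either $x\prec y$ in both, or all three vertices lie in one block, in which case $x$ and $y$ are on the same side exactly when they are joined to $z$ in the same way. Thus $B$ and $D$ differ in at most $2n^2/r$ edges. If $k$ is even or $f_2(D)=o(n^2)$, then $B$ is a transitive tournament by Claim~3, and we are done since $r$ is arbitrary.

In general, let $d_Z$ be the difference between the sizes of the two sides of a block $Z$ of $B$. Then $2e(B)=n^2-\sum_Zd_Z^2$, so $\sum_Zd_Z^2\le4n^2/r+o(n^2)\le9n^2/r$. Remove $d_Z$ vertices from the larger side of each $Z$, and place them directly after $Z$ as one-vertex blocks. This gives a transitive-bipartite blow up. By the Cauchy--Schwarz inequality, it changes at most $2\sum_Zd_Z|Z|\le6n^2/\sqrt r$ edges. As $r$ is arbitrary, the proof is complete.
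\end{proof}

\begin{lemma}\label{lem:crough}
All but a proportion of at most $2^{-n}$ of the admissible $C_k$-free digraphs on $[n]$ become a subgraph of a transitive-bipartite blow up once $o(n^2)$ edges are deleted. If $q=3$ or $k$ is even, the blow up can be taken to be a transitive tournament.
\end{lemma}

\begin{proof}
The subgraphs of $T_n$ give $2^{\binom n2}$ admissible $C_k$-free digraphs, while the containers $D$ with $w(D)\le2^{\binom n2-n}/|\cC|$ have at most $2^{\binom n2-n}$ admissible subgraphs in total. So it suffices to consider a $C_k$-free digraph $G$ whose container $D$ satisfies $w(D)\ge2^{n^2/2-o(n^2)}$.

By Lemmas~\ref{lem:cont} and~\ref{lem:ex}, $D$ has $o(n^k)$ copies of $C_k$ and at most $n^2/2+o(n^2)$ edges. Now~\eqref{eq:w} shows that $e(D)\ge n^2/2-o(n^2)$, and that $f_2(D)=o(n^2)$ if $q=3$. Apply Lemma~\ref{lem:cstab}, taking for each $n$ the container of this kind which is furthest from the required structure. Since $G\subseteq D$, the result follows.
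\end{proof}

\section{Typical $C_k$-free oriented graphs and digraphs are not acyclic}\label{sec:lower}

As in~\cite{KOTZ}, we obtain many $C_k$-free oriented graphs by planting short cycles in acyclic ones.

\begin{lemma}\label{lem:lower}
There is $c>0$ such that a proportion of at most $2^{-cn}$ of the admissible $C_k$-free digraphs $G$ on $[n]$ satisfy $b(G)\le cn/\log n$.
\end{lemma}

\begin{proof}
Let $A$ be the number of acyclic digraphs on $[n]$, and choose $\ell\in\{3,4\}\setminus\{k\}$. For each acyclic $G$, fix an ordering with no backwards edge, and fix $\lfloor n/4\rfloor$ disjoint intervals of $\ell$ vertices in it. Given a set $J$ of these intervals, form $G_J$ by replacing the edges inside each interval in $J$ by a $C_\ell$.

These are the only cycles of $G_J$, so $G_J$ is a $C_k$-free oriented graph. Moreover, $G_J$ determines the vertex sets of the intervals in $J$, as well as the edges of $G$ not inside them. So it arises from at most $3^{6|J|}$ pairs $(G,J)$. Hence the number of $C_k$-free oriented graphs on $[n]$ is at least
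\[
\sum_{(G,J)}3^{-6|J|}=(1+3^{-6})^{\lfloor n/4\rfloor}A\ge2^{3cn}A
\]
for a suitable $c>0$. On the other hand, a digraph $G$ with $b(G)\le cn/\log n$ is obtained from an acyclic one by adding at most $cn/\log n$ edges. There are at most $(n^2)^{cn/\log n}A=2^{2cn}A$ such digraphs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Apply Lemmas~\ref{lem:crough} and~\ref{lem:lower}, with $q=3$ for (i) and with $q=4$ for (ii).
\end{proof}

\end{document}
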